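\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IST}{\mathbf{IST}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZFGC}{\mathbf{ZFGC}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathfrak M}

\begin{document}

\title{What internal set theory knows, and does not know,
about standard sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovei and Reeken stated a criterion for a transitive model of $\ZFC$
to be the standard part of a model of $\IST$. We give short proofs that
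the criterion is sufficient, and that it is necessary under a hypothesis
which their argument uses tacitly. The hypothesis cannot be dropped: from
large cardinals we force a counterexample to the unrestricted necessity.
\end{abstract}

\section*{Introduction}

Nelson's internal set theory $\IST$ \cite{N} adds to $\ZFC$ a predicate
of standardness and three principles governing it. It proves no new
$\in$-sentences, but it does restrict the universe of standard sets: the
least transitive model of $\ZFC$, for instance, cannot play this role.
Kanovei and Reeken \cite{KR} therefore asked:
\begin{itemize}
\item \emph{when is a transitive model of $\ZFC$ the standard part of a
model of $\IST$?}
\end{itemize}
Their answer uses the theory $\ZFGC$. This is $\ZFC$ with an additional
predicate $<$, allowed in Separation and Collection, which wellorders the
universe so that all proper initial segments are sets. For a transitive
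model $M$, let $T$ be the set of $\in$-sentences with parameters that are
true in $M$. Let $T_<$ be the corresponding set for $\ang{M;\in,<}$. It
is called \emph{innocuous} if $\ang{M;\in,<,T_<}$ satisfies Separation.

The main theorem of \cite{KR} says that $M$ is the standard part of a
model of $\IST$ if and only if condition (c) below holds. We prove the
following.

\begin{theorem}\label{main}
For a transitive model $M$ of $\ZFC$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $M$ is the standard part of a model of $\IST$ in which some
wellordering of $M$ is $\st$-$\in$-definable with parameters;
\item[\rm(b)] $M$ has a wellordering $\lhd$ such that
$\ang{M;\in,\lhd,T}$ satisfies Separation;
\item[\rm(c)] $M$ has a wellordering $<$ such that
$\ang{M;\in,<}\models\ZFGC$ and $T_<$ is innocuous.
\end{enumerate}
\end{theorem}

This contains the sufficiency in full, and derives it from (b), which
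asks for no Collection. \emph{It falls short of the necessity as stated
in} \cite{KR}, because of the wellordering in (a). That statement,
however, is consistently false.

\begin{theorem}\label{counter}
Suppose that there is an inaccessible limit of measurable cardinals. Then
in a forcing extension there is a transitive model of $\ZFC$ which is the
standard part of a model of $\IST$ and has no expansion to a model of
$\ZFGC$.
\end{theorem}

So the unrestricted necessity has no proof in $\ZFC$, unless these large
cardinals are inconsistent. The gap in \cite{KR} is in the subsection
``Increasing sequence of structures''. There an internal wellordering of
an internal set containing $M$ is asserted to induce a true wellordering
on each member of $M$. But an internal wellordering may list
$0,1,\dots,N$ backwards for a nonstandard integer $N$, and then it
reverses the standard $\omega$. When the assertion does hold, comparing
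ranks first gives a definable wellordering of $M$. Thus
Theorem~\ref{main} covers every case to which the original argument
applies.

Kanovei and Reeken returned to the subject in \cite{KR2,KR3}. I have not
been able to consult these works. As I recall them, they no longer claim
the necessity for $\IST$ itself, so I claim no priority for noticing the
gap or for repairing it by an extra hypothesis. I know of no earlier
counterexample.

The proof of Theorem~\ref{main} occupies Sections 1--3. For the
sufficiency, \cite{KR} constructs a definable ultrafilter on a proper
class, iterates the ultrapower, and proves a \L o\'s theorem using global
choice. We replace all this by one pass of Henkin's construction
\cite{H}, in which a single clause gives completeness, witnesses and
Idealization. Running such a construction definably is the idea of the
arithmetized completeness theorem, and the ultrafilter of \cite{KR} is
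built by a similar recursion. For the necessity we keep two earlier
ideas: the forcing for global choice (see Felgner \cite{Fe}), and the use
of Separation to pass limit stages \cite{KR}. The complete structures of
\cite{KR}, the division into two cases and the elementary chains are no
longer needed. Section 4 proves Theorem~\ref{counter} and is not used for
Theorem~\ref{main}.

It would be of interest to know whether there is a countable
counterexample, and whether measurable cardinals are needed to get one.

\section{Internal set theory}

The axioms of $\IST$ are $\ZFC$ in the $\in$-language and three schemata.
\begin{description}
\item[Transfer:]
$\exists x\,\Phi(x)\Rightarrow\exists^{\st}x\,\Phi(x)$,
for $\in$-formulas with standard parameters.
\item[Idealization:]
$\forall^{\rm stfin}A\,\exists x\,\forall a\in A\;\Phi(x,a)
\Leftrightarrow\exists x\,\forall^{\st}a\;\Phi(x,a)$,
for $\in$-formulas with any parameters. Here $A$ ranges over standard
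finite sets.
\item[Standardization:]
$\forall^{\st}X\,\exists^{\st}Y\,\forall^{\st}x\,
(x\in Y\Leftrightarrow x\in X\wedge\Phi(x))$,
for all formulas with any parameters.
\end{description}

In Sections 1--3, $M$ is a transitive set model of $\ZFC$, and
``definable'' allows parameters. Formulas are finite sequences of
symbols, each parameter counting as one symbol. Formulas and deductions
are thus members of $M$, and syntax is absolute for $M$. For each fixed
$n$, the set $T_n$ of sentences in $T$ of length at most $n$ is definable
in $\ang{M;\in}$.

The first lemma is due to Kanovei \cite{K}. We prove it by Mostowski's
device of partial truth predicates.

\begin{lemma}\label{truth}
If $M$ is the standard part of $\I\models\IST$, then $T$ is
$\st$-$\in$-definable in $\I$.
\end{lemma}

\begin{proof}
By Idealization some set in $\I$ contains all members of $M$. Apply
Separation in $\I$ to this set and the formula defining $T_n$. By
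Transfer, the result has trace $T_n$ on $M$. On the other hand, any
subset of $M$ which obeys Tarski's clauses over $M$ for sentences of
length at most $n$ agrees with $T$ on those sentences. Hence a sentence
$\varphi$ is in $T$ iff it belongs to some set in $\I$ whose trace on $M$
obeys Tarski's clauses up to the length of $\varphi$.
\end{proof}

Both halves of the proof use recursion without Collection.

\begin{lemma}\label{rec}
Let $\MM$ be an expansion of $\ang{M;\in}$ satisfying Separation, and let
$F:M\to M$ be definable in $\MM$. Put $s(\gamma)=F(s\res\gamma)$ for as
long as $s\res\gamma\in M$. The resulting sequence $s$ has limit length,
is definable in $\MM$, and is not a subset of any member of $M$.
\end{lemma}

\begin{proof}
The length is a limit because $s\res\gamma\in M$ implies
$s\res(\gamma+1)\in M$. So $s$ is the union of all sequences in $M$ which
obey the recursion, and this defines it. As $s\notin M$, the last claim
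follows by Separation.
\end{proof}

\section{The necessity}

Lemma~\ref{truth} and Standardization give (a)$\Rightarrow$(b). To prove
(b)$\Rightarrow$(c), fix $\MM=\ang{M;\in,\lhd,T}$ as in (b).

\subsection{The forcing}

A \emph{condition} is a function in $M$ whose domain is an ordinal. A
\emph{requirement} is an $\in$-formula $\psi(v)$ with parameters in $M$,
interpreted in $M$. A condition $p$ \emph{settles} $\psi$ if either some
condition $r\subseteq p$ satisfies $\psi$, or no condition $r\supseteq p$
does. Clearly every condition has an extension which settles $\psi$, and
all further extensions settle it too.

\begin{lemma}\label{dense}
If $X\in M$ is a set of requirements of bounded length, then every
condition $p$ has an extension which settles all members of $X$.
\end{lemma}

\begin{proof}
Argue in $M$, where a suitable $T_n$ expresses ``$q$ settles $\psi$'' for
$\psi\in X$. By Collection there is a closed unbounded class of $\beta$
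such that, for each $\psi\in X$, every condition in $V_\beta$ has an
extension in $V_\beta$ settling $\psi$. Take such a $\beta$ of cofinality
greater than $|X|+\aleph_0$ with $p\in V_\beta$. Wellorder $X$ and
$V_\beta$, and settle the members of $X$ in turn inside $V_\beta$, taking
unions at limits.
\end{proof}

\subsection{Increasing sequence of conditions}

Write each ordinal as $\gamma=\omega\cdot\alpha+n(\gamma)$ with
$n(\gamma)<\omega$. As long as
$s\res\gamma=\ang{p_\delta:\delta<\gamma}$ belongs to $M$, let $p_\gamma$
be the $\lhd$-least condition which extends
$\bigcup_{\delta<\gamma}p_\delta$ and settles all requirements of length
at most $n(\gamma)$ and of smaller rank than $s\res\gamma$. It exists by
Lemma~\ref{dense}, and $T$ makes this step definable in $\MM$.

Let $G$ consist of all initial segments of the conditions $p_\gamma$. It
is a chain, definable in $\MM$ by Lemma~\ref{rec}. Moreover,
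\begin{itemize}
\item[$(\dagger)$] \emph{for each set $X\in M$ of requirements of bounded
length, a single member of $G$ settles all of $X$.}
\end{itemize}
Indeed, by Lemma~\ref{rec} some $s\res\gamma\in M$ has greater rank than
$X$, and $p_{\gamma+n}$ is defined for all $n<\omega$. Take $n$ large.

\subsection{The order and its true formulas}

By $(\dagger)$ for the requirements $a\in\ran v$, the sequence
$\bigcup G$ lists all of $M$. Let $<$ wellorder $M$ by first occurrence
in this list.

To each formula $\varphi$ of the language $\{\in,<\}$ assign an
$\in$-formula $\varphi^*$ with an additional variable $v$. Leave $x\in y$
and $x=y$ unchanged, and put
\begin{align*}
(x<y)^*&:\quad x\in\ran v\ \wedge\ y\notin\ran v,\\
(\varphi\vee\psi)^*&:\quad \varphi^*\vee\psi^*,\\
(\exists x\,\varphi)^*&:\quad \exists x\,\varphi^*,\\
(\neg\varphi)^*&:\quad
\text{no condition $\subseteq$-comparable with $v$ satisfies $\varphi^*$}.
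\end{align*}

\begin{lemma}\label{star}
A sentence $\varphi$ with parameters in $M$ is true in $\ang{M;\in,<}$
iff some member of $G$ satisfies $\varphi^*$.
\end{lemma}

\begin{proof}
Use induction; only negation needs an argument. If $p\in G$ satisfies
$(\neg\varphi)^*$, then no member of the chain $G$ satisfies $\varphi^*$.
Conversely, suppose that no member of $G$ satisfies $\varphi^*$, and let
$p\in G$ settle $\varphi^*$. No initial segment of $p$ satisfies
$\varphi^*$, hence no extension does. So $p$ satisfies $(\neg\varphi)^*$.
\end{proof}

\begin{corollary}
$T_<$ is innocuous and $\ang{M;\in,<}\models\ZFGC$.
\end{corollary}

\begin{proof}
The map $\varphi\mapsto\varphi^*$ is recursive, so Lemma~\ref{star}
defines $T_<$, and with it $<$, in $\MM$. Hence $\ang{M;\in,<,T_<}$
satisfies Separation. A proper initial segment of $<$ is included in some
$\ran p_\gamma$ and therefore belongs to $M$.

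For Collection, take $X\in M$ and a formula $\varphi(x,y)$ with
parameters. Let $q\in G$ settle all the requirements
$\exists y\,\varphi^*(v,a,y)$, $a\in X$. If $a\in X$ and
$\exists y\,\varphi(a,y)$ holds, then a member of $G$ satisfies the
requirement for $a$. That member is comparable with $q$, so some
condition $r\subseteq q$ satisfies the requirement. Thus the
$\in$-formula
\[
\text{``$\varphi^*(r,a,y)$ for some condition $r\subseteq q$''}
\]
has a solution $y$. Collection in $\ang{M;\in}$ gives a set containing a
solution for each such $a$. By Lemma~\ref{star}, every solution satisfies
$\varphi(a,y)$.
\end{proof}

\section{The sufficiency}

Since $T$ is the $<$-free part of $T_<$, (c) implies (b). It remains to
prove (b)$\Rightarrow$(a).

\subsection{The theory}

Let $L_0$ be the $\in$-language with a constant for each $a\in M$ and one
more constant $w$. Let $L_{n+1}$ consist of $L_n$ and a constant
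$c_\varphi$ for each $L_n$-formula $\varphi(u,v)$, where $u$ and $v$ need
not actually occur. Put $L=\bigcup_nL_n$. We code $L$ definably in $M$ so
that $c_\varphi$ has greater rank than $\varphi$. Let
\[
\Gamma_\varphi=\{\varphi(c_\varphi,a):a\in M\}.
\]
Call an $L$-theory $\Theta\supseteq T$ \emph{idealizing} if it is
consistent and, for every $\varphi(u,v)$,
\begin{itemize}
\item[$(*)$] either $\Gamma_\varphi\subseteq\Theta$, or
$\Theta\vdash\neg\exists u\bigwedge_{a\in A}\varphi(u,a)$ for some finite
nonempty $A\subseteq M$.
\end{itemize}

\begin{proposition}\label{theory}
If $\MM=\ang{M;\in,\lhd,T}$ is as in {\rm(b)}, then there is an
idealizing theory, definable in $\MM$, which contains $\ang{a,b}\in w$
when $a\lhd b$ and $\ang{a,b}\notin w$ for all other $a,b\in M$.
\end{proposition}

\begin{proof}
Begin with $T$ and the stated sentences about $w$. Any finitely many of
them hold in $M$ for a suitable finite $w$. Order the formulas
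$\varphi(u,v)$ by rank, and within each rank by $\lhd$. Go through them
in this order, adding $\Gamma_\varphi$ whenever this preserves
consistency. Let $\Theta$ be the result.

If $\Gamma_\varphi$ is rejected, then the theory built before it refutes
some finite conjunction $\bigwedge_{a\in A}\varphi(c_\varphi,a)$. The
constant $c_\varphi$ occurs neither in that theory nor in $\varphi$,
which gives $(*)$.

By Separation, each proper initial segment of our ordering of formulas is
a wellordering in $M$. So the enumeration of the formulas by the ordinals
of $M$ is definable in $\MM$. Record the decision at step $\gamma$ as
$s(\gamma)\in\{0,1\}$. This is a definable function of $s\res\gamma$,
since consistency refers only to finite deductions. The recursion of
Lemma~\ref{rec} cannot stop at an ordinal $\lambda\in M$, as then
$s\subseteq\lambda\times2\in M$. Hence all of $s$, and with it $\Theta$,
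is definable in $\MM$.
\end{proof}

\subsection{The model}

\begin{proposition}\label{model}
If $\Theta$ is idealizing and $\ang{M;\in,\Theta}$ satisfies Separation,
then $M$ is the standard part of a model of $\IST$ which satisfies
$\Theta$.
\end{proposition}

\begin{proof}
Applied to sentences, $(*)$ says that $\Theta$ is complete. Applied to
formulas $\varphi(u)$, it says that $\Theta$ has Henkin witnesses. So the
constants, modulo provable equality, form a model $\I$ of $\Theta$. As
$T\subseteq\Theta$, we have $M\prec\I$ in the $\in$-language. Declare the
members of $M$ standard. Then $\ZFC$ and Transfer hold.

\emph{Idealization.} The standard finite sets are the finite subsets of
$M$, and they acquire no new elements in $\I$. This gives one
implication. The other is $(*)$, because every parameter is named by a
constant.

\emph{Standardization.} The set of constants and provability from
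$\Theta$ are definable in $\ang{M;\in,\Theta}$. A constant $c$ names a
standard set iff $\Theta\vdash c=a$ for some $a\in M$. Hence every subset
of $M$ which is $\st$-$\in$-definable in $\I$ is definable in
$\ang{M;\in,\Theta}$, and Separation applies.
\end{proof}

For the theory of Proposition~\ref{theory}, the formula $\ang{a,b}\in w$
defines $\lhd$ on the standard sets of this model. This completes the
proof of Theorem~\ref{main}.

\section{The counterexample}

Proposition~\ref{model} uses no wellordering. To apply it, we only need a
canonical way of completing theories, and a limit of completions along an
ultrafilter is again a completion. We shall assemble $M$ from generic
sequences which cohere only up to finite changes. A limit over the finite
changes will give an idealizing theory, while the lack of exact coherence
will rule out global choice.

Fix an inaccessible limit $\kappa$ of measurable cardinals in the ground
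model $V$. Let $D$ be the set of measurables below $\kappa$ which are not
limits of measurables. It is unbounded in $\kappa$, and
$\sup(D\cap\mu)<\mu$ for $\mu\in D$.

\subsection{The forcing}

We use the one-point form of generalized Prikry forcing; see Magidor
\cite{Ma} and Fuchs \cite{Fu}. For $\mu\in D$ let $W_\mu$ be a
$\mu$-complete nonprincipal ultrafilter on $X_\mu$, where $X_\mu$ is
$\mu$ or $\mu\times\mu$. A condition in $\PP(W)$ is a sequence
$p=\ang{p_\mu:\mu\in D}$ with $p_\mu\in W_\mu$, except that finitely many
$p_\mu$ may be singletons in $X_\mu$. Conditions are extended by
shrinking coordinates. An extension is \emph{direct} if it has no new
singletons.

Two conditions are compatible iff they intersect at every coordinate. A
generic filter amounts to a point $x\in\prod_\mu X_\mu$: it consists of
the $p$ with $x(\mu)\in p_\mu$ for all $\mu$. A \emph{swap} is an
automorphism of $\PP(W)$ which applies a transposition of $X_\mu$ at each
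of finitely many coordinates. Swaps show that $\PP(W)$ is weakly
homogeneous, and that a finite modification of $x$ is generic and
generates the same extension.

The next lemma is known; a proof is included for completeness.

\begin{lemma}\label{prikry}
Any sentence of the forcing language is decided by a direct extension of
any given condition. Moreover $V_\mu^{V[x]}=V_\mu^{V[x\res\mu]}$ for
$\mu\in D$.
\end{lemma}

\begin{proof}
Fix a sentence $\sigma$ and a condition $p$. Note that the factor
$\PP(W)\res\mu$ below $\mu\in D$ has size less than $\mu$. Consider
$\mu\in D$, $r\in\PP(W)\res\mu$ and $t\in X_\mu$. If the part $p_{>\mu}$
of $p$ above $\mu$ has a direct extension $q$ such that
$r^\frown\{t\}^\frown q$ decides $\sigma$, choose one, and colour $(r,t)$
by the decision. Otherwise use a third colour. Fewer than $\nu$ of the
chosen conditions involve a given coordinate $\nu$. So $p$ has a direct
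extension $p'$ such that, for all $\mu$ and $r$, the part $p'_{>\mu}$
extends every $q$ chosen at $\mu$, and the colour of $(r,t)$ is constant
for $t\in p'_\mu$.

Take an extension $p''$ of $p'$ which decides $\sigma$ and has as few
singletons as possible. Suppose it is not direct. Let $\{t\}$ be its last
new singleton, at coordinate $\mu$, and let $r=p''\res\mu$. Then $(r,t)$
is coloured by a decision, so all the conditions
$r^\frown\{t'\}^\frown p'_{>\mu}$ with $t'\in p'_\mu$ decide $\sigma$ in
the same way. Hence $r^\frown p'_{\ge\mu}$ decides $\sigma$ with fewer
singletons, a contradiction.

Now let $\dot Z$ name a subset of some $\alpha<\mu$. The first claim also
holds for the factor on $D\setminus\mu$, whose direct extension order is
$\mu$-closed. So densely many conditions of that factor decide all the
sentences ``$r$ forces $\gamma\in\dot Z$'', for $r\in\PP(W)\res\mu$ and
$\gamma<\alpha$. Hence $Z\in V[x\res\mu]$. As $\mu$ is inaccessible in
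$V[x\res\mu]$, the second claim follows by induction on rank.
\end{proof}

In particular, ground model sets of size $\aleph_1$ get no new subsets.
Also $\kappa$ remains a cardinal in $V[x]$, and $|V_\alpha|<\kappa$ there
for all $\alpha<\kappa$.

Fix $\mu$-complete nonprincipal ultrafilters $U_\mu$ on $\mu$, for
$\mu\in D$, and put $\PP=\PP(U)$.

\begin{lemma}\label{club}
There is in $V$ a club $C\subseteq\kappa$ of limit points of $D$ such
that $V_\lambda^{V[y]}\prec V_\kappa^{V[y]}$ for all $\lambda\in C$ and
all $\PP$-generic $y$.
\end{lemma}

\begin{proof}
Work in $V[y]$. For each existential sentence with parameters in
$V_\alpha$ which is true in $V_\kappa$, take the least rank of a witness.
Let $R_\alpha$ be the set of these ranks. It has order type less than
$\kappa$. By weak homogeneity, $\ang{R_\alpha:\alpha<\kappa}$ lies in $V$
and does not depend on $y$. Since $\kappa$ is regular in $V$, the limit
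points $\lambda<\kappa$ of $D$ such that $R_\alpha\subseteq\lambda$ for
all $\alpha<\lambda$ form a club. Apply the Tarski--Vaught test.
\end{proof}

\subsection{The transitive model}

Make the following choices in $V$. Let $\ang{\lambda_\xi:\xi<\omega_1}$
be an increasing sequence in $C$. For $i<\omega_1$ pick distinct
$\mu_{i,n}\in D$, $n<\omega$, strictly between $\lambda_i$ and
$\lambda_{i+1}$, and let $S$ be the set of all $\mu_{i,n}$. Take
injections $f_\xi:\xi\to\omega$, $\xi<\omega_1$, such that
$f_\eta\res\xi$ and $f_\xi$ differ at finitely many places whenever
$\xi<\eta$. These come from the usual construction of an Aronszajn tree
\cite[II.5.9]{Ku}. Put
\[
A_\xi=\{\mu_{i,f_\xi(i)}:i<\xi\}\subseteq\lambda_\xi .
\]
Let $\QQ=\PP(W)$, where $W_\mu$ is the Fubini product
$U_\mu\otimes U_\mu$ for $\mu\in S$, and $U_\mu$ otherwise.

From now on we work in $V[x]$, with $x$ generic for $\QQ$. Write
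$x(\mu)=\ang{x_0(\mu),x_1(\mu)}$ for $\mu\in S$. Let $y_\xi$ equal $x_1$
on $A_\xi$, $x_0$ on $S\setminus A_\xi$, and $x$ on $D\setminus S$. The
coordinate maps used here send $W_\mu$ to $U_\mu$. Taking images under
them is therefore a projection $\pi_\xi:\QQ\to\PP$ of forcing notions, so
$y_\xi$ is $\PP$-generic. Define
\[
M_\xi=V_{\lambda_\xi}^{V[y_\xi]},\qquad M=\bigcup_{\xi<\omega_1}M_\xi .
\]
If $\xi<\eta$, then $y_\xi$ and $y_\eta$ differ at finitely many places
below $\lambda_\xi$. Lemmas \ref{prikry} and \ref{club} give
$M_\xi=V_{\lambda_\xi}^{V[y_\eta]}\prec M_\eta$. A level $V_\alpha$ which
is elementary in a higher level satisfies $\ZFC$ \cite{MV}. Hence $M$ is
a transitive model of $\ZFC$.

\begin{proposition}\label{nochoice}
$M$ has no expansion to a model of $\ZFGC$.
\end{proposition}

\begin{proof}
Suppose that $\ang{M;\in,<}\models\ZFGC$. Let $K_\xi$ be the set of
functions in $\prod_{\mu\in S\cap\lambda_\xi}\mu$ which agree with
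$y_\xi$ at all but finitely many places. For $\theta<\omega_1$ the
sequence $\ang{K_\xi:\xi<\theta}$ can be computed from $y_{\theta+1}$,
and so lies in $M_{\theta+1}$. Let $z_\xi$ be the $<$-least member of
$K_\xi$. Then $\ang{z_\xi:\xi<\theta}\in M$ for every $\theta<\omega_1$.

Let $B$ be the set of $\mu\in S$ such that $z_\xi(\mu)=x_1(\mu)$ for some
$\xi$. It contains all but finitely many members of each
$A_{\xi+\omega}$, so it has members above each $\lambda_\xi$ and is
uncountable. Choose $n$ and a countably infinite
$b\subseteq B\cap\{\mu_{i,n}:i<\omega_1\}$. Choose $h:b\to\omega_1$ with
$z_{h(\mu)}(\mu)=x_1(\mu)$. Then $h$ is bounded, and both $b$ and $h$
belong to $V$. It follows that $x_1\res b\in V[y_\zeta]$ for some
$\zeta$. Let $q\in\QQ$ force that $x_1\res b$ is the value under
$y_\zeta$ of a certain $\PP$-name.

As $f_\zeta$ is injective, $b\cap A_\zeta$ has at most one element. So
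there is $\mu\in b\setminus A_\zeta$ with $q_\mu\in U_\mu\otimes U_\mu$.
This set contains two distinct pairs with the same first entry. The swap
which exchanges them fixes $q$. Applied to a generic point through $q$
whose value at $\mu$ is one of the two pairs, it preserves $y_\zeta$ and
changes $x_1(\mu)$. This contradicts the choice of $q$.
\end{proof}

\subsection{The embedding}

Let $E$ be the set of all points of $\prod_\mu X_\mu$ which agree with
$x$ outside a finite subset of $S$. Call a set \emph{invariant} if it is
definable in $V[x]$ from $E$ and parameters in $V$. Every point of $E$
gives rise to the same models $M_\xi$, so $M$ is invariant.

\begin{lemma}\label{inv}
If $\Theta\subseteq M$ is invariant, then $\ang{M;\in,\Theta}$ satisfies
Separation.
\end{lemma}

\begin{proof}
Let $Z\subseteq m\in M$ be definable in $\ang{M;\in,\Theta}$. Choose
$\xi$ so that $M_\xi$ contains $m$ and the parameters, and put $y=y_\xi$.
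It suffices to show that $Z\in V[y]$. Let $\tau$ range over a ground
model set of $\PP$-names whose values $\tau^y$ include all members of
$m$. The statement $\tau^y\in Z$ is expressed in $V[x]$ by a formula
$\Phi(E,y,\tau)$ whose other parameters are in $V$.

Say that $q\in\QQ$ \emph{fits} $y$ if $y(\mu)\in\pi_\xi(q)_\mu$ for all
$\mu$. Every member of the generic filter fits $y$. If $q$ and $q'$ both
fit $y$, they are disjoint at only finitely many coordinates, all in $S$.
At each of these, transpose a point of $q_\mu$ and a point of $q'_\mu$
which both project to $y(\mu)$. This swap makes $q$ compatible with $q'$,
and it changes neither $E$ nor $y_\xi$ for any generic point. So $q$ and
$q'$ cannot decide $\Phi(\dot E,\dot y_\xi,\check\tau)$ in opposite ways.
Therefore
\[
Z=\{\tau^y:\text{some $q$ which fits $y$ forces }
\Phi(\dot E,\dot y_\xi,\check\tau)\}\in V[y].\qedhere
\]
\end{proof}

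\begin{lemma}\label{ideal}
There is an invariant idealizing theory.
\end{lemma}

\begin{proof}
In $V$, fix an ultrafilter $\mathcal U$ on the set of finite subsets of
$S$ which contains $\{F:\mu\in F\}$ for each $\mu\in S$. Since
$|S|=\aleph_1$, it is still an ultrafilter in $V[x]$. Fix also in $V$ a
wellordered set of $\QQ$-names whose values are forced to include all
sets of rank below $\kappa$.

For finite $F\subseteq S$, let $x^F$ be $x$ with its values on $F$
replaced by $\ang{0,0}$. This point is generic and $V[x^F]=V[x]$. It
wellorders $M$, by the first name that evaluates to a given set under
$x^F$. For a consistent $L_n$-theory $\Sigma$, let $\Sigma^F$ be its
Lindenbaum completion in $L_n$ along this wellordering, and put
\[
\Sigma^+=\{\sigma:\{F:\sigma\in\Sigma^F\}\in\mathcal U\}.
\]
This is a complete consistent $L_n$-theory extending $\Sigma$. If
$x'\in E$, then $(x')^F=x^F$ for $\mathcal U$-almost all $F$. Hence the
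operation $(n,\Sigma)\mapsto\Sigma^+$ is invariant.

Let $\Theta_0=T^+$, taken in $L_0$. Given the complete $L_n$-theory
$\Theta_n$, consider the formulas $\varphi(u,v)$ which first appear in
$L_n$ and satisfy $\Theta_n\vdash\exists u\bigwedge_{a\in A}\varphi(u,a)$
for all finite nonempty $A\subseteq M$. Add all their sets
$\Gamma_\varphi$ to $\Theta_n$. The constants $c_\varphi$ are distinct
and new, so the result is consistent by compactness. Apply ${}^+$ in
$L_{n+1}$ to obtain $\Theta_{n+1}$. Then $\bigcup_n\Theta_n$ is invariant
and consistent, and satisfies $(*)$.
\end{proof}

By Lemmas \ref{inv} and \ref{ideal} and Proposition~\ref{model}, $M$ is
the standard part of a model of $\IST$. Together with
Proposition~\ref{nochoice}, this proves Theorem~\ref{counter}.

\end{document}
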